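\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prp}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\am}{am}
\newcommand{\tZ}{\textsf{Z}}
\newcommand{\tI}{\textsf{I}}
\newcommand{\tE}{\textsf{E}}
\newcommand{\tN}{\textsf{N}}

\title{Sliding Arcs and Cut Locus\\ in the Sub-Riemannian Problem on the Engel Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
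\maketitle

\begin{abstract}
We study the left-invariant sub-Riemannian problem on the Engel group.
Ardentov and Sachkov proved that its cut locus consists of 6 strata of
dimension three, 12 of dimension two and 2 of dimension one, whose points are
reached by two minimizers, one minimizer and a one-parameter family of
minimizers respectively. Their proof rests on earlier determinations of the
conjugate time bound and of the cut time.

We give a short proof that uses neither result and yields the cut time on the
way. When an arc of the critical length slides along its elastica, its
endpoint in the group moves along a circle, a parabola or a line. The
transversality condition for the shortest path to this curve shows that the
arc is optimal. The strata and their multiplicities then follow from the
monotonicity of a few functions of one variable.
\end{abstract}

\section{INTRODUCTION}

We identify the Engel group $M$ with $\R^4$, with coordinates $q=(x,y,z,w)$,
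identity $q_0=0$ and left-invariant frame
\[
X_1=\partial_x-\frac y2\,\partial_z,\qquad
X_2=\partial_y+\frac x2\,\partial_z+\frac{x^2}2\,\partial_w,\qquad
X_3=\partial_z+x\,\partial_w,\qquad X_4=\partial_w .
\]
The nonzero brackets are $[X_1,X_2]=X_3$ and $[X_1,X_3]=X_4$. A
\emph{minimizer} is a solution of the problem
\[
\dot q=u_1X_1+u_2X_2,\qquad q(0)=q_0,\quad q(t_1)=q_1,\qquad
\int_0^{t_1}\sqrt{u_1^2+u_2^2}\,dt\to\min ,
\]
parametrized by arc length. The \emph{cut time} of a geodesic is the supremum
of the lengths of its minimizing initial arcs. The \emph{cut locus} $\Cut$ is
the set of points that geodesics reach at finite cut times. Our aim is a
simple proof of the stratification of $\Cut$ found in~\cite{AS17}
(Theorem~\ref{th:main} below).

The text is organized as follows. Subsection~\ref{ss:prev} discusses earlier
work, and Subsection~\ref{ss:prelim} lists the general facts that we use. In
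Section~\ref{s:slide} we slide arcs along geodesics and define limit arcs, the
candidates for longest minimizers. Sections~\ref{s:z} and~\ref{s:x} describe
their endpoints, and Section~\ref{s:opt} proves their optimality. The
stratification is assembled in Section~\ref{s:main}. One computation is
postponed to Appendix~A.

\subsection{Previously obtained results}\label{ss:prev}

The known proof occupies four papers of Ardentov and Sachkov and follows a
scheme that goes back to~\cite{ABCK}. In~\cite{AS11} the geodesics are
integrated and the cut time is bounded from above by means of reflections.
In~\cite{AS13} it is shown that no conjugate point occurs before this bound.
In~\cite{AS15} Hadamard's global diffeomorphism theorem is used to prove that
the bound is exact. Finally, in~\cite{AS17} the preimage of the cut locus is
divided into cells, whose images are found by further applications of
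Hadamard's theorem, each with its own analysis at the boundary.

We assume no result of these papers. We do borrow from~\cite{AS11} the
pendulum coordinates, the reflections, the function $f$ and the upper bound
for the cut time, all of which are derived again below. The names of the
strata are those of~\cite{AS17}.

Two other ingredients have classical sources. It is known from the floating
body problem that a moving chord which cuts off constant length and constant
area has constant length, and elasticae are among the curves studied in this
connection; see~\cite{Weg,BLPT}. Minimizing the distance over a conjugacy
class, which is what our argument does in the subspace $\{x=0\}$, is a
standard way to find geodesics translated by an isometry; see~\cite{Oz}. The
invariance of the cut time under sliding was previously a consequence of the
explicit formula (see~\cite{AH}). Here sliding is the means of proof.

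\subsection{Preliminary results on geodesics}\label{ss:prelim}

Normal geodesics are given by the exponential mapping
$\Exp\colon C\times\R_+\to M$, where
$C=\{\lambda\in T^*_{q_0}M\mid
\langle\lambda,X_1\rangle^2+\langle\lambda,X_2\rangle^2=1\}$.
The point $\Exp(\lambda,t)$ is \emph{conjugate} along the corresponding
geodesic if $(\lambda,t)$ is a critical point of $\Exp$. A \emph{Maxwell
point} is a point reached by more than one minimizer. We use three textbook
facts~\cite{ABB,AgS}.

\begin{itemize}
\item[(F1)] The distance $\dist(q)$ from $q_0$ is continuous, closed balls are
compact, and every point is reached by a minimizer.
\item[(F2)] (Maximum principle with transversality.) A shortest trajectory
from $q_0$ to a submanifold $\Gamma\not\ni q_0$, possibly a point, has a
normal or abnormal extremal lift whose terminal covector annihilates the
tangent space of $\Gamma$.
\item[(F3)] (First variation.) If $q=\Exp(\lambda,t)$ and
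$\lambda_t\in T_q^*M$ is the terminal covector, then
$\langle\lambda_t,dq\rangle=dt$ on $C\times\R_+$.
\end{itemize}

A trajectory issuing from $q_0$ is the same as a plane curve $(\xi,\eta)$ with
velocity $(a,b)=(u_1,u_2)$, taken up to translation. The subscripts $-$ and
$+$ will mark values at the beginning and at the end of the curve, and a bar
will mark their half-sum, as in $\bar\xi=(\xi_-+\xi_+)/2$. The \emph{endpoint}
of the curve in $M$ is
\begin{equation}\label{end}
x=\int d\xi,\qquad y=\int d\eta,\qquad z=\int(\xi-\bar\xi)\,d\eta,\qquad
w=\frac12\int(\xi-\xi_-)^2\,d\eta .
\end{equation}

An abnormal covector annihilates $X_1,X_2,X_3$ but not $X_4$, and this forces
$u_1=0$. So abnormal minimizers are vertical segments, which are also normal.
They fill the rays $\mathcal A_\pm=\{x=z=w=0,\ \pm y>0\}$. In particular, all
minimizers are analytic.

Along a normal extremal the covector takes on $X_1,\dots,X_4$ the values
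$a=-\sin\theta$, $b=\cos\theta$, $c$, $\alpha$, where $\alpha$ is constant and
\begin{equation}\label{pend}
\dot a=-cb,\qquad \dot b=ca,\qquad \dot c=\alpha a .
\end{equation}
This is the pendulum $\dot\theta=c$, $\dot c=-\alpha\sin\theta$. The plane
curve is an Euler elastica: its curvature $c$ is an affine function of $\xi$
with slope $\alpha$. An \emph{arc} will always mean an arc of such a curve. An
arc that is not straight determines its covector.

The dilation of ratio $\rho>0$ multiplies $x,y,z,w,c,\alpha$ by
$\rho,\rho,\rho^2,\rho^3,\rho^{-1},\rho^{-2}$. The reflections
$\varepsilon^1,\varepsilon^2,\varepsilon^4$ replace the velocity $(a,b)(t)$,
$t\in[0,t_1]$, by $(a,b)(t_1-t)$, $(-a,b)(t_1-t)$, $(-a,-b)(t)$ respectively.
By~\eqref{end} they send the endpoint to
\[
(x,y,-z,w-xz),\qquad (-x,y,z,w-xz),\qquad (-x,-y,z,-w).
\]
Note that $\varepsilon^1$ changes the sign of $c$, and $\varepsilon^4$ that of
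$\alpha$.

An elastica that is not straight is \emph{inflectional}, \emph{critical} or
\emph{noninflectional} according as the pendulum oscillates, follows a
separatrix or rotates. Circles ($\alpha=0$) count as noninflectional. If
$\alpha\ne0$, the symmetries and a shift of time bring the elastica to the
\emph{standard position}
\[
\alpha=1,\qquad \theta(0)=0,\qquad \eta(0)=0,\qquad c(0)=2k>0 .
\]
Then $c$ is even, while $\theta$ and $\eta$ are odd. For $k\ge1$ we have $c>0$
everywhere. The inflectional case is $k<1$, where the least period of the
pendulum is $4K(k)$ and
\begin{equation}\label{jac}
\sin(\theta/2)=k\sn t,\qquad c=2k\cn t,\qquad \eta=2E(\am t,k)-t .
\end{equation}
The notation for Jacobi functions and for the elliptic integrals $F(u,k)$,
$E(u,k)$, $K(k)$, $E(k)$ is that of~\cite{DLMF}. The function $2E(k)-K(k)$ has
negative derivative and passes from $\pi/2$ to $-\infty$ on $(0,1)$. Its zero
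is denoted by $k_0$.

\section{Sliding arcs}\label{s:slide}

Fix an elastica and a number $p>0$. Let $q(\tau)$ be the endpoint of its arc
$t\in[\tau-p,\tau+p]$. A prime denotes the derivative in $\tau$. We use the
following functions on $M$:
\[
v=w-\frac{xz}2-\frac{x^2y}4-\frac{y^3}{12},\qquad
\ell=\sqrt{x^2+y^2},\qquad D=2yw-z^2 .
\]
Clearly $(x,y,z,v)$ are global coordinates.

\begin{lem}\label{l:slide}
For every arc,
\begin{equation}\label{slide}
x'=-\bar cy-\alpha z,\qquad y'=\bar cx,\qquad z'=\bar bx-\bar ay,\qquad
\bar cz'=\bar c\,'z ,
\end{equation}
and the terminal covector equals
\begin{equation}\label{cov}
\bar a\,dx+\bar b\,dy+\bar c\,dz
+\alpha\Big(dv+\frac y4\,(x\,dx+y\,dy)\Big).
\end{equation}
\end{lem}

\begin{proof}
By~\eqref{pend}, $x'=a_+-a_-=-\int c\,d\eta$ and $y'=b_+-b_-=\int c\,d\xi$.
Substituting $c=\bar c+\alpha(\xi-\bar\xi)$ gives the first two identities.
The third is the derivative of $z=\int\xi\,d\eta-\bar\xi y$. The velocities at
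both ends are unit vectors, so
\[
0=\bar ax'+\bar by'=\bar cz'-\alpha\bar az=\bar cz'-\bar c\,'z .
\]
The form in parentheses in~\eqref{cov} is
$dw-\frac x2\,dz-\big(\frac z2+\frac{xy}4\big)dx-\frac{x^2}4\,dy$. On
$X_1,\dots,X_4$ it takes the values $-z/2$, $0$, $x/2$, $1$.
Hence~\eqref{cov} takes the values $\bar a+x'/2=a_+$, $\bar b+y'/2=b_+$,
$\bar c+\alpha x/2=c_+$ and $\alpha$, as required.
\end{proof}

For an inflectional elastica in standard position put
$f(p)=\sn p\dn p-\eta(p)\cn p$.

\begin{lem}\label{l:zeros}
Suppose that the elastica is not straight.
\begin{itemize}
\item[$1)$] If $x=x'=0$ for some $\tau$, then $2p$ is a period of the
pendulum. If $2p$ is a period, then $x\equiv0$.
\item[$2)$] If $z=z'=0$ for some $\tau$, then the elastica is inflectional
and, in standard position, $f(p)=0$. If $f(p)=0$, then $z\equiv0$.
\item[$3)$] The first positive root $p_z(k)$ of $f$ lies in $(K,3K)$ and is
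continuous in $k$. The difference $p_z-2K$ has the sign of $k_0-k$. For
$k>k_0$ the root is simple.
\end{itemize}
\end{lem}

\begin{proof}
$1)$ We have $c_+-c_-=\alpha x$, $a_+-a_-=x'$ and $b_+-b_-=\bar cx$. So
$x=x'=0$ means that the pendulum returns to its initial state. The converse
follows from the first equality if $\alpha\neq0$, and is obvious for circles.

$2)$ For circles $z=(2pc-\sin2pc)/(2c^2)\ne0$. Otherwise take the standard
position and put $g=-\dot c/c-\eta$ where $c\ne0$. Since
$\ddot c=-c\dot\eta$, we have
\begin{equation}\label{gdot}
g(0)=0,\qquad \dot g=(\dot c/c)^2 .
\end{equation}
Let $c(p)\ne0$. At $\tau=0$ we have $\bar c=c(p)$ and
$z=-x'-\bar cy=-2\dot c(p)-2c(p)\eta(p)=2g(p)\bar c$. By the last identity
in~\eqref{slide}, $z/\bar c$ is constant near $\tau=0$. By analyticity,
$z=2g(p)\bar c$ for all $\tau$. For $k\ge1$ this is positive. For $k<1$ we
have $f=g\cn$, and the addition formula for $\cn$ gives
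\begin{equation}\label{zform}
\bar c=\frac{2k\cn\tau\cn p}{1-k^2\sn^2\tau\sn^2p},\qquad
z=\frac{4k\cn\tau\,f(p)}{1-k^2\sn^2\tau\sn^2p}.
\end{equation}
By continuity this also holds when $c(p)=0$. The zeros of $\cn\tau$ are
simple, and the claim follows.

$3)$ By~\eqref{gdot}, $f>0$ on $(0,K)$, and $f(K)=\sqrt{1-k^2}>0$. On $(K,3K)$
the function $g$ increases strictly from $-\infty$ to $+\infty$, with
$\dot g>0$ except at $2K$. Finally, $g(2K)=-2\big(2E(k)-K(k)\big)$.
\end{proof}

\begin{dfn}
A \emph{limit arc} is an arc of length $T$, where $T$ is given by the table
\begin{center}
\begin{tabular}{|c|l|l|l|}
\hline
type & elastica & $T$ & endpoint \\ \hline
\tZ & inflectional, $k>k_0$ & $2p_z/\sqrt{|\alpha|}$ & $z=0$ \\
\tE & inflectional, $k=k_0$ & $4K/\sqrt{|\alpha|}$ & $x=z=0$ \\
\tI & inflectional, $k<k_0$ & $4K/\sqrt{|\alpha|}$ & $x=0$ \\
\tN & noninflectional & least period of the pendulum & $x=0$ \\ \hline
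\end{tabular}
\end{center}
Thus $T=\min(2p_z,4K)$ for an inflectional elastica in standard position. For
lines and critical elasticae we set $T=\infty$.
\end{dfn}

\begin{lem}\label{l:upper}
$1)$ A proper initial part of a minimizer is the only minimizer to its
endpoint. $2)$ A minimizing arc has length at most $T$.
\end{lem}

\begin{proof}
$1)$ Replace the initial part by any minimizer with the same endpoint. The
result is a minimizer, hence analytic, and its final part is unchanged. So it
is the original curve.

$2)$ Suppose that a minimizing arc is longer than $T$. By $1)$, its subarcs of
length $T$ are the only minimizers to their endpoints, for all $\tau$ in some
interval. These endpoints are fixed by $\varepsilon^1$ (type \tZ) or by
$\varepsilon^2$ (the other types), so the subarcs are fixed too. This gives
$c(\tau)=0$, respectively $a(\tau)=0$, on an interval. The elastica is then
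straight, a contradiction.
\end{proof}

Lemmas~\ref{l:zeros} and~\ref{l:upper} give the following statement at once.

\begin{cor}\label{c:tang}
A minimizing arc that is not straight is a limit arc of type \tZ{} or \tE{} if
$z=z'=0$, and a limit arc of type \tE, \tI{} or \tN{} if $x=x'=0$.
\end{cor}

Apart from a sign, limit arcs of each of the types \tZ, \tI, \tN{} depend
smoothly on three parameters: the shape of the elastica, the dilation ratio
$\rho$, and the position $\tau$ modulo the period. The three types behave in
the same way, which we now name.

\begin{dfn}
A limit arc is \emph{stationary} if $q'=0$. The arcs of a given type
\emph{fold onto} a pair of disjoint sets $(U,S)$ if
\begin{itemize}
\item the nonstationary arcs end in $U$, exactly two at each point, and at
these arcs the endpoint has rank $3$ as a function of the parameters;
\item the stationary arcs end in $S$, exactly one at each point.
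\end{itemize}
\end{dfn}

The folds come from an elementary fact. If a smooth function on a circle has
exactly two critical points, then it takes its extreme values once and every
intermediate value twice. Below, $i$ and $j$ range over the signs $+,-$.

\section{Structure of limit arcs in $\{z=0\}$}\label{s:z}

Consider arcs of type \tZ{} in standard position, so that
$p=p_z(k)\in(K,2K)$. Define $r(k)>0$ and $\omega(k)\in(0,\pi)$ by
\begin{equation}\label{romega}
r=-\eta(p)=-\frac{\sn p\dn p}{\cn p},\qquad
\sin\frac\omega2=-\frac{k\cn p}{\dn p}.
\end{equation}

\begin{lem}\label{l:circle}
The quantities $\ell$ and $v$ do not depend on $\tau$, and
\[
\ell=2r,\qquad (x,y)=\ell\,(\sin\bar\theta,-\cos\bar\theta).
\]
The only critical points of $\bar\theta$ on $\R/4K\Z$ are $\tau=\pm K$, where
$\bar\theta=\mp\omega$.
\end{lem}

\begin{proof}
Since $z\equiv0$ and $\bar c=\bar\theta'$, formulas~\eqref{slide} give
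$(x,y)'=\bar\theta'\,(-y,x)$. At $\tau=0$ we have $\bar\theta=0$ and
$(x,y)=(0,-2r)$. This proves the formulas for $\ell$ and $(x,y)$. Sliding
preserves length, so by (F3) the covector~\eqref{cov} annihilates $q'$. As
$\bar ax'+\bar by'$, $z'$ and $xx'+yy'$ vanish, we get $v'=0$. The critical
points of $\bar\theta$ are read off from~\eqref{zform}. The critical values
follow from~\eqref{jac} and $\sn(K\pm p)=\cn p/\dn p$.
\end{proof}

Put $h(k)=v/\ell^3$ and $\omega_0=2\arcsin k_0$. The next lemma is proved in
Appendix~A.

\begin{lem}\label{l:mono}
The functions $\omega$ and $h$ have negative derivatives on $(k_0,1)$ and map
this interval onto $(0,\omega_0)$ and $(1/12,\infty)$ respectively. Moreover,
$T/\ell\to1$ as $k\to1$.
\end{lem}

So $H=h\circ\omega^{-1}$ is increasing, and it extends continuously to
$[0,\omega_0)$ by $H(0)=1/12$. Let $\phi=\arccos(y/\ell)$ and
\[
Y_0=\cot\omega_0=\frac{1-2k_0^2}{2k_0\sqrt{1-k_0^2}},\qquad
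G_1(x,y)=\frac{x^2y}4+\frac{y^3}{12}-\ell^3H(\phi).
\]
The function $G_1$ is defined for $\phi<\omega_0$, that is, for $y>Y_0|x|$.
Define
\begin{equation}\label{setZ}
\begin{aligned}
\mathcal I_{zi}&=\{z=0,\ iy>Y_0|x|,\ iw<G_1(x,iy)\},\\
\mathcal{CI}_{zi}^j&=\{z=0,\ jx>0,\ iy>Y_0|x|,\ iw=G_1(x,iy)\}.
\end{aligned}
\end{equation}

\begin{prp}\label{p:Z}
The endpoint of an arc of type \tZ{} satisfies $|v|>\ell^3/12>0$, and the pair
$(\ell,v)$ determines the length of the arc. The arcs of type \tZ{} fold onto
$\big(\bigcup\mathcal I_{zi},\ \bigcup\mathcal{CI}_{zi}^j\big)$.
\end{prp}

\begin{proof}
Such an arc comes from the standard position by a dilation, followed by
$\varepsilon^4$ if $\alpha<0$. The reflection changes the signs of $x,y,v$.
From the endpoint we recover in turn $\sgn\alpha=\sgn v$, then $k$ from
$h(k)=|v|/\ell^3$, then $\rho$ from $\ell=2\rho r(k)$. This determines the
length. The direction of $(x,y)$ then determines
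$\bar\theta(\tau)\in[-\omega,\omega]$. This system for $(k,\rho,\tau)$ is
triangular, with diagonal derivatives $dh/dk$, $2r$, $\bar\theta'$. The arc is
stationary exactly when $\bar\theta'=0$. Lemma~\ref{l:circle} now gives the
required rank and multiplicities.

For $\alpha<0$ the endpoints are the points of $\{z=0,\ \ell>0\}$ with
$-v/\ell^3=h(k)$ and $\phi\le\omega(k)$ for some $k$. Nonstationary arcs
correspond to $\phi<\omega(k)$, that is, to $\phi<\omega_0$ and
$-v/\ell^3>H(\phi)$. This is the set $\mathcal I_{z+}$. Stationary arcs
correspond to $0<\phi<\omega_0$ and $-v/\ell^3=H(\phi)$, which gives
$\mathcal{CI}_{z+}^\pm$. For $\alpha>0$ apply $\varepsilon^4$.
\end{proof}

\section{Structure of limit arcs in $\{x=0\}$}\label{s:x}

An arc of type \tE, \tI{} or \tN{} covers one period of the pendulum. Hence
$y$ and the positive number $A=\int\sin^2\theta\,dt$ do not depend on $\tau$.

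\begin{lem}\label{l:per}
For such an arc with $\alpha\ne0$,
\begin{equation}\label{per}
z=-\frac{c_-y}\alpha,\qquad w=\frac A{2\alpha}+\frac{c_-^2y}{2\alpha^2},\qquad
D=\frac{Ay}\alpha .
\end{equation}
If $y/T$ has nonzero derivative along a smooth one-parameter family of such
arcs with $\alpha y\ne0$, then so does $D/y^4$.
\end{lem}

\begin{proof}
By~\eqref{pend} and periodicity, $\int c\,d\eta=-\int da=0$ and
$\int c^2d\eta=-\int c\,da=\int a\,dc=\alpha A$. Substituting
$\xi-\xi_-=(c-c_-)/\alpha$ in~\eqref{end} gives~\eqref{per}. For the last
claim, dilate the arcs so that $|y|=1$, which changes neither ratio. Then (F3)
and~\eqref{cov} give $dT=c_-\,dz+\alpha\,dw=\frac\alpha{2y}\,dD$.
\end{proof}

\subsection{Subcase \tE}

In standard position $y=4\big(2E(k_0)-K(k_0)\big)=0$, so $q=(0,0,0,A/2)$ for
all $\tau$. Put
\begin{equation}\label{setE}
\mathcal E_i=\{x=y=z=0,\ iw>0\}.
\end{equation}
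Applying dilations and $\varepsilon^4$, we obtain the following statement.

\begin{prp}\label{p:E}
All arcs of type \tE{} are stationary and end in
$\mathcal E_+\cup\mathcal E_-$. Those ending at a given point of this set form
one family, parametrized by $\tau\in\R/4K\Z$.
\end{prp}

\subsection{Subcase \tI}

In standard position $y=4\big(2E(k)-K(k)\big)$ decreases from $2\pi$ to $0$ on
$(0,k_0)$. Both $y$ and $y/T=2E(k)/K(k)-1$ have negative derivatives. The
number $A$ tends to $0$ as $k\to0$ and to a positive limit as $k\to k_0$.
Hence, by Lemma~\ref{l:per},
\[
\mu(k)=D/y^4=A/y^3\qquad\text{and}\qquad\zeta(k)=2k/y
\]
are increasing diffeomorphisms of $(0,k_0)$ onto $(0,\infty)$. Set
$\mu(0)=\zeta(0)=0$ and
\[
G_2(z,y)=\frac{z^2}{2y}+\frac{y^3}2\,\mu\big(\zeta^{-1}(|z|/y^2)\big),
\qquad y>0 .
\]
Define
\begin{equation}\label{setI}
\begin{aligned}
\mathcal I_{xi}&=\{x=0,\ iy>0,\ iw>G_2(z,iy)\},\\
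\mathcal{CI}_{xi}^j&=\{x=0,\ jz>0,\ iy>0,\ iw=G_2(z,iy)\}.
\end{aligned}
\end{equation}

\begin{prp}\label{p:I}
The endpoint of an arc of type \tI{} satisfies $D>0$, and the pair $(y,D)$
determines the length of the arc. The arc is stationary if and only if
$\sin\theta_-=0$. The arcs of type \tI{} fold onto
$\big(\bigcup\mathcal I_{xi},\ \bigcup\mathcal{CI}_{xi}^j\big)$.
\end{prp}

\begin{proof}
We recover in turn $\sgn\alpha=\sgn y$, then $k$ from $\mu(k)=D/y^4$, then
$\rho$ from $y$. This determines the length. For $\alpha>0$ the remaining
coordinate is
\[
z/y^2=-\zeta(k)\cn(\tau-2K)=\zeta(k)\cn\tau .
\]
It has two critical points on $\R/4K\Z$, namely those with $\sin\theta_-=0$.
The system is again triangular, which gives the rank and the multiplicities.
The endpoints with $\alpha>0$ are described by $y>0$, $D>0$ and
$|z|/y^2\le\zeta\big(\mu^{-1}(D/y^4)\big)$. Strict inequality gives
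$\mathcal I_{x+}$, and equality gives $\mathcal{CI}_{x+}^\pm$. For $\alpha<0$
apply $\varepsilon^4$.
\end{proof}

\subsection{Subcase \tN}

To include circles we use another normalization. After a dilation and, if
necessary, $\varepsilon^1$, the energy integral of the pendulum reads
\[
c=\sqrt{1+2\alpha\cos\theta},\qquad |\alpha|<1/2 .
\]
The shape parameter is now $\alpha$, and the position of the arc is given by
$\theta_-\in\R/2\pi\Z$. Put $s=\cos\theta_-$ and
\[
B=\int_0^{2\pi}\frac{\sin^2\theta}{c^3}\,d\theta,\qquad
m_n=\int_0^{2\pi}\frac{\cos^n\theta}{c^3}\,d\theta .
\]
Since $dt=d\theta/c$, integration by parts gives
$y=\int_0^{2\pi}c^{-1}\cos\theta\,d\theta=-\alpha B$. Then~\eqref{per} becomes
\begin{equation}\label{perN}
z=B\sqrt{1+2\alpha s},\qquad
w=\int_0^{2\pi}\frac{\cos\theta\sin^2\theta}{c^3}\,d\theta-Bs,\qquad D=-AB .
\end{equation}
By continuity these formulas also hold at $\alpha=0$, where $A=B=\pi$.

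\begin{lem}\label{l:N}
$1)$ The function $y/|D|^{1/4}$ of $\alpha$ has negative derivative.
$2)$ As $|\alpha|\to1/2$, we have $T\to\infty$ and $|y|/T\to1$.
$3)$ For each $s\in[-1,1]$, the function $Y=y/\sqrt z$ of $\alpha$ is a
diffeomorphism of $(-1/2,1/2)$ onto $\R$.
\end{lem}

\begin{proof}
$1)$ We have $T=m_0+2\alpha m_1$, $y=m_1+2\alpha m_2$, $dT/d\alpha=-m_1$ and
$dy/d\alpha=-m_2$. By the Cauchy--Schwarz inequality,
\[
\frac d{d\alpha}\,\frac yT=\frac{m_1^2-m_0m_2}{T^2}<0 .
\]
By Lemma~\ref{l:per}, the derivative of $y/|D|^{1/4}$ does not vanish for
$\alpha\ne0$. At $\alpha=0$ it equals $-\sqrt\pi$.

$2)$ As $\alpha\to1/2$, the integral $T=\int c^{-1}d\theta$ tends to infinity
by Fatou's lemma. The sum $T+y=\int(1+\cos\theta)c^{-1}d\theta$ stays bounded,
because $c^2\ge2\alpha(1+\cos\theta)$. For $\alpha\to-1/2$ note that $T$ is
even and $y$ is odd in $\alpha$.

$3)$ The function $Y$ has the sign of $-\alpha$, and its derivative at $0$ is
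$-\sqrt\pi$. Its square is the product of $-y$ and $\alpha/\sqrt{1+2\alpha s}$.
Both factors vanish at $0$ and have positive derivatives, equal to $m_2$ and
$(1+\alpha s)(1+2\alpha s)^{-3/2}$. So $dY/d\alpha<0$ everywhere. By $2)$,
$|Y|\to\infty$ at both ends of the interval.
\end{proof}

By item $3)$, for fixed $s$ the endpoints fill a graph $w/z^{3/2}=W_s(Y)$,
$Y\in\R$, where $W_s(Y)$ is smooth in $(s,Y)$. For $z\ne0$ put
$G_3(z,y)=|z|^{3/2}\,W_{-1}\big(y/\sqrt{|z|}\big)$, and define
\begin{equation}\label{setN}
\begin{aligned}
\mathcal N_x^j&=\{x=0,\ jz>0,\ -G_3(z,-y)<w<G_3(z,y)\},\\
\mathcal{CN}_{xi}^j&=\{x=0,\ jz>0,\ iw=G_3(z,iy)\}.
\end{aligned}
\end{equation}

\begin{prp}\label{p:N}
The endpoint of an arc of type \tN{} satisfies $D<0$ and $z\ne0$, and the pair
$(y,D)$ determines the length of the arc. The arc is stationary if and only if
$\sin\theta_-=0$. We have $-G_3(z,-y)<G_3(z,y)$, and the arcs of type \tN{}
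fold onto $\big(\bigcup\mathcal N_x^j,\ \bigcup\mathcal{CN}_{xi}^j\big)$.
\end{prp}

\begin{proof}
We recover the normalized $\alpha$ from $y/|D|^{1/4}$, and then $\rho$ from
$D$. This determines the length. Next, $\sgn c=\sgn z$, and $s$ is recovered
from $w$ by~\eqref{perN}. The system for $(\alpha,\rho,s)$ is triangular with
nonzero diagonal derivatives. The only critical points of $s=\cos\theta_-$ are
$\theta_-=0,\pi$. This gives the stationary arcs, the rank and the
multiplicities.

In particular, the graphs of the functions $W_s$ are pairwise disjoint. Since
$W_s(0)=-s/\sqrt\pi$, the value $W_s(Y)$ decreases strictly in $s$ for every
$Y$. So the graphs with $|s|<1$ fill the region $W_1<w/z^{3/2}<W_{-1}$. The
reflection $\varepsilon^4$ changes the signs of $\alpha,s,y,w$, whence
$W_1(Y)=-W_{-1}(-Y)$. This gives the sets~\eqref{setN} with $j=+$. For $j=-$
apply $\varepsilon^1$.
\end{proof}

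\section{Optimality of limit arcs}\label{s:opt}

The following theorem was first obtained in~\cite{AS15}. To prove it, we let
the endpoint move freely on the curve along which it slides.

\begin{teo}\label{th:cut}
Every limit arc is a minimizer, and the cut time of every geodesic equals $T$.
\end{teo}

\begin{proof}
Let $\gamma$ be a limit arc of type \tZ, \tI{} or \tN, with endpoint $q$. Put
\begin{align*}
\Gamma&=\{z=0,\ \ell=\ell(q),\ v=v(q)\}&&\text{for type \tZ},\\
\Gamma&=\{x=0,\ y=y(q),\ D=D(q)\}&&\text{for types \tI{} and \tN}.
\end{align*}
We work in the coordinates $(x,y,z,v)$. The first set is a circle, with
tangent vector $-y\,\partial_x+x\,\partial_y$. As $D(q)\ne0$, the second is a
parabola or a pair of parallel lines, with tangent vector
$y\,\partial_z+z\,\partial_v$. In both cases $\Gamma$ is closed, contains $q$
and does not contain $q_0$. By (F1) there is a shortest trajectory $\gamma^*$
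from $q_0$ to $\Gamma$. It suffices to show that $\gamma^*$ and $\gamma$ have
the same length.

A straight segment ends at a point with $z=0$ and $w=x^2y/6$. There
$|v|=|y|\ell^2/12\le\ell^3/12$, and $D=0$ if $x=0$. By
Propositions~\ref{p:Z}, \ref{p:I} and~\ref{p:N}, such a point is not on
$\Gamma$. Thus $\gamma^*$ is not straight, and the lift given by (F2) is
normal. By Lemma~\ref{l:slide}, the transversality condition for $\gamma^*$
reads
\[
0=\bar bx-\bar ay=z'\quad\text{in the first case},\qquad
0=\bar cy+\alpha z=-x'\quad\text{in the second}.
\]
By Corollary~\ref{c:tang}, $\gamma^*$ is a limit arc. It is not of type \tE,
for which $\ell=D=0$. So in the first case it is of type \tZ. In the second
case the sign of $D$ shows that it has the type of $\gamma$. By the same three
propositions, all arcs of this type that end on $\Gamma$ have equal length.
Hence $\gamma$ is a minimizer.

Since $\dist$ is continuous, a limit of minimizing arcs is minimizing. Arcs of
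type \tE{} are limits of arcs of type \tI. An arc of a critical elastica is the
limit, as $k\to1$, of inflectional arcs of the same length. These are
eventually parts of limit arcs, because $T>2K\to\infty$. Straight segments are
obviously minimizing. So the cut time is at least $T$, and
Lemma~\ref{l:upper} gives equality.
\end{proof}

\section{Global stratification of the cut locus}\label{s:main}

By construction, $G_1,G_2,G_3$ are continuous, even in the first argument, and
smooth where that argument is nonzero. They are homogeneous of degree $3$
under dilations, and $G_1(0,y)=G_2(0,y)=0$. They are the functions so named
in~\cite{AS17}, where their graphs are defined by the endpoints of the same
stationary arcs. We can now prove the main theorem of that paper.

\begin{teo}\label{th:main}
The cut locus is the disjoint union of the sets~\eqref{setZ}, \eqref{setE},
\eqref{setI}, \eqref{setN}:
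\[
\Cut=\bigsqcup_{i\in\{+,-\}}\Big(\mathcal I_{zi}\sqcup\mathcal I_{xi}\sqcup
\mathcal N_x^i\sqcup\mathcal E_i\sqcup\bigsqcup_{j\in\{+,-\}}
\big(\mathcal{CI}_{zi}^j\sqcup\mathcal{CI}_{xi}^j\sqcup
\mathcal{CN}_{xi}^j\big)\Big).
\]
\begin{itemize}
\item[$1)$] The six strata $\mathcal I_{zi}$, $\mathcal I_{xi}$,
$\mathcal N_x^i$ are homeomorphic to $\R^3$. Each of their points is reached
by exactly two minimizers and is conjugate along neither.
\item[$2)$] The twelve strata $\mathcal{CI}_{zi}^j$, $\mathcal{CI}_{xi}^j$,
$\mathcal{CN}_{xi}^j$ are smooth surfaces homeomorphic to $\R^2$. Each of
their points is reached by exactly one minimizer, is conjugate along it, and
is a limit of Maxwell points.
\item[$3)$] Each point of the two rays $\mathcal E_i$ is reached by a
one-parameter family of minimizers and is conjugate along all of them.
\item[$4)$] Every other point $q\ne q_0$ is reached by exactly one minimizer.
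\end{itemize}
\end{teo}

\begin{proof}
By Theorem~\ref{th:cut}, $\Cut$ is the set of endpoints of limit arcs, which
Propositions~\ref{p:Z}--\ref{p:N} describe. Arcs of different types have
different endpoints. Indeed, only type \tZ{} occurs outside $\{x=0\}$. Inside
$\{x=0\}$ we have $D>0$ for type \tI, $D=0$ for type \tE, and $D<0$, $z\ne0$
for type \tN. For type \tZ{} we have there $z=0$ and $D=2yw<0$, because
$G_1(0,y)=0$. So the union is disjoint.

Each stratum in $2)$ is a smooth graph over an open sector or half-plane. Each
stratum in $1)$ is the region above, below or between continuous graphs over
such a domain. This gives the homeomorphism types, and shows that the strata
in $2)$ lie in the closure of those in $1)$.

By Theorem~\ref{th:cut}, a minimizer that is not a limit arc extends to a
longer minimizer. By Lemma~\ref{l:upper} it is then the only minimizer to its
endpoint. This proves $4)$. It also shows that the minimizers to a cut point
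are exactly the limit arcs that end there, and these were counted in
Propositions~\ref{p:Z}--\ref{p:N}.

It remains to examine conjugacy. Sliding a limit arc gives a curve in
$C\times\R_+$. Its velocity is nonzero, since the pendulum is not at
equilibrium, and $d\Exp$ maps this velocity to $q'$. So stationary arcs end at
conjugate points. At a nonstationary arc, the rank condition shows that the
image of $d\Exp$ contains the hyperplane $dz=0$ (type \tZ) or $dx=0$ (types
\tI, \tN). The image also contains $\partial q/\partial p$. For type \tZ{} we
have $\partial z/\partial p\ne0$ by~\eqref{zform}, since $\cn\tau\ne0$ and
$p_z$ is a simple root. For types \tI{} and \tN{} we have
$\partial x/\partial p=a_-+a_+=-2\sin\theta_-\ne0$. Thus $d\Exp$ is onto.
\end{proof}

\begin{rem}
The theorem identifies the Maxwell set with the union of the strata of
dimensions three and one. It identifies the cut points that are conjugate
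along a minimizer with the union of the strata of dimensions two and one. The
words ``along a minimizer'' are needed. The unit circle with $c=1$, traversed
twice, ends at $(0,0,2\pi,-2\pi\cos\theta_-)$. For $\theta_-=0$ this point is
conjugate along it and lies in $\mathcal N_x^+$.
\end{rem}

The description of the closure given in~\cite{AS17} follows as well.

\begin{teo}
$\cl(\Cut)=\Cut\sqcup\,\mathcal A_+\sqcup\mathcal A_-\sqcup\{q_0\}$.
\end{teo}

\begin{proof}
The rays $\mathcal A_\pm$ and the point $q_0$ meet no stratum. They lie in
$\cl(\mathcal I_{x+}\cup\mathcal I_{x-})$, since $G_2(0,y)=0$. Conversely, let
the endpoints of a sequence of limit arcs tend to $q\ne q_0$. Their lengths
tend to $\dist(q)>0$. Passing to a subsequence, we may assume that the arcs
have one type and that their shape parameters converge. If $k\to0$, $k\to1$ or
$|\alpha|\to1/2$, then $|y|/T\to1$. This follows from $|y|/T=2E(k)/K(k)-1$,
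from Lemmas~\ref{l:circle} and~\ref{l:mono}, and from Lemma~\ref{l:N}
respectively. Then $\dist(q)=|y(q)|$, so $q$ is the endpoint of a vertical
segment. In all other cases a subsequence of the arcs converges to a limit
arc, since $T$ is continuous in the shape parameter. Then $q\in\Cut$.
\end{proof}

\section{Conclusion}

The cut time and the cut locus of the Engel group have been obtained together
from Lemma~\ref{l:slide}. That lemma supplies two invariants of sliding in
each of the subspaces $\{z=0\}$ and $\{x=0\}$, so the endpoint mapping of
limit arcs becomes triangular. It also turns the transversality condition into
the equations that single out limit arcs. For these two reasons the proof
needs no estimate of the Jacobian of the exponential mapping, no global
inversion theorem, and no study of the region $xz\ne0$.

\section*{APPENDIX A}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

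\begin{proof}[Proof of Lemma~\ref{l:mono}]
Write $u=\am p$, $\delta=\sqrt{1-k^2\sin^2u}$, $F=F(u,k)=p$ and $E=E(u,k)$.
Then $g=\delta\tan u+F-2E$. We use~\eqref{gdot} and the classical
formulas~\cite[\S19.4]{DLMF}
\[
\frac{\partial E}{\partial k}=\frac{E-F}k,\qquad
\frac{\partial F}{\partial k}=\frac E{k(1-k^2)}-\frac Fk
-\frac{k\sin u\cos u}{(1-k^2)\,\delta}.
\]
They give
\[
\frac{\partial g}{\partial u}=\delta\tan^2u,\qquad
\frac{\partial g}{\partial k}=\frac E{k(1-k^2)}+\frac{F-2E}k
-\frac{k\,\delta\tan u}{1-k^2}.
\]
Now let $p=p_z(k)$, so that $u\in(\pi/2,\pi)$ and $r=F-2E=-\delta\tan u$.
Differentiating the equation $g=0$, we get
\begin{equation}\label{du}
\tan u\,\frac{du}{dk}=\frac{E+r}{r\,k(1-k^2)} .
\end{equation}
In particular $du/dk<0$. By~\eqref{romega},
$\tan(\omega/2)=-k\cos u/\sqrt{1-k^2}$, so~\eqref{du} gives
\[
\frac d{dk}\ln\tan\frac\omega2=\frac1{k(1-k^2)}-\tan u\,\frac{du}{dk}
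=-\frac E{r\,k(1-k^2)}<0 .
\]
Thus $d\omega/dk<0$. It follows that $r=k\sin u/\sin(\omega/2)$ has positive
derivative. The function $E(u(k),k)$ has negative derivative, since $E$
increases in $u$ and decreases in $k$. Therefore
\[
T/\ell=F/r=1+2E/r
\]
has negative derivative.

Take the arcs with $\tau=0$ and dilate them by the ratio $1/\ell$. The new
arcs have length $T/\ell$, constant $\alpha=\ell^2$ and endpoint
$(x,y,z,v)=(0,-1,0,h)$. By (F3) and~\eqref{cov}, $d(T/\ell)=\ell^2\,dh$. Hence
$dh/dk<0$.

Next apply (F3) and~\eqref{cov} to the family of all dilations of one arc with
$\tau=0$. At $\rho=1$ this gives $T=-\bar b\ell+3v-\ell^3/4$, that is,
\begin{equation}\label{hform}
h=\frac1{12}+\frac{T/\ell+\bar b}{3\ell^2},\qquad |\bar b|\le1 .
\end{equation}
As $k\to k_0$, we have $u\to\pi$ by Lemma~\ref{l:zeros}. So
$\omega\to\omega_0$, $\ell\to0$ and $T\to4K(k_0)$, and~\eqref{hform} gives
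$h\to\infty$. As $k\to1$, we have $0<E<\pi$ and $r>K(k)-2\pi\to\infty$. So
$\sin(\omega/2)\le1/r\to0$ and $T/\ell\to1$, and~\eqref{hform} gives
$h\to1/12$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABB} A.~Agrachev, D.~Barilari, U.~Boscain,
\emph{A Comprehensive Introduction to Sub-Riemannian Geometry},
Cambridge University Press, 2020.

\bibitem{ABCK} A.~Agrachev, B.~Bonnard, M.~Chyba, I.~Kupka,
Sub-Riemannian sphere in Martinet flat case,
\emph{ESAIM Control Optim. Calc. Var.} 2 (1997), 377--448.

\bibitem{AgS} A.\,A.~Agrachev, Yu.\,L.~Sachkov,
\emph{Control Theory from the Geometric Viewpoint}, Springer, 2004.

\bibitem{AH} A.~Ardentov, E.~Hakavuori,
Cut time in the sub-Riemannian problem on the Cartan group, arXiv:2107.06730.

\bibitem{AS11} A.\,A.~Ardentov, Yu.\,L.~Sachkov,
Extremal trajectories in a nilpotent sub-Riemannian problem on the Engel group,
\emph{Sb. Math.} 202 (2011), 1593--1615.

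\bibitem{AS13} A.\,A.~Ardentov, Yu.\,L.~Sachkov,
Conjugate points in nilpotent sub-Riemannian problem on the Engel group,
\emph{J. Math. Sci.} 195 (2013), 369--390.

\bibitem{AS15} A.\,A.~Ardentov, Yu.\,L.~Sachkov,
Cut time in sub-Riemannian problem on Engel group,
\emph{ESAIM Control Optim. Calc. Var.} 21 (2015), 958--988.

\bibitem{AS17} A.\,A.~Ardentov, Yu.\,L.~Sachkov,
Maxwell strata and cut locus in the sub-Riemannian problem on the Engel group,
\emph{Regul. Chaotic Dyn.} 22 (2017), 909--936; arXiv:1710.00216.

\bibitem{BLPT} G.~Bor, M.~Levi, R.~Perline, S.~Tabachnikov,
Tire tracks and integrable curve evolution, arXiv:1705.06314.

\bibitem{DLMF} F.\,W.\,J.~Olver et al. (eds.),
\emph{NIST Handbook of Mathematical Functions},
Cambridge University Press, 2010, Chapters 19 and 22.

\bibitem{Oz} V.~Ozols,
Critical points of the displacement function of an isometry,
\emph{J. Differential Geom.} 3 (1969), 411--432.

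\bibitem{Weg} F.~Wegner,
From elastica to floating bodies of equilibrium, arXiv:1909.12596.

\end{thebibliography}

\end{document}
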